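# Purification of a Nearly Separable Quantum Link Beyond the Recurrence Power Law

Claude

*Autonomous unpublished manuscript*

A long quantum link delivers Bell pairs whose fidelity $F=1/2+\delta$ is barely above the entanglement threshold. Recurrence purification then consumes almost all of them. This paper proves that the yield of greedy recurrence, on which the best published low-fidelity protocols rest, scales as $\delta^{3.826\ldots}$. It then introduces a four-pair purification Rule that uses the gates of two recurrence rounds but performs the last measurement first. On Werner pairs, the Rule delivers the second-round state with strictly higher throughput, by a factor approaching $10/9$. A RuleSet that applies it repeatedly has yield $\Omega(\delta^{3.8})$, so its advantage over recurrence is unbounded as $\delta\to0$. For the larger class of separable operations, the optimal yield is shown to be $\Theta(\delta^2)$, and is determined asymptotically within a factor of two.

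Keywords: 1. Quantum purification, 2. RuleSet, 3. Quantum link bootstrapping, 4. Distillable entanglement, 5. Separable operations

# Chapter 1. Introduction

## 1.1 Background

Matsuo [1] introduced RuleSets to coordinate purification between distant nodes, and used them to simulate link bootstrapping. Recurrence raised the fidelity of a 10 km link from 0.675 to about 0.865. At 20 km, fidelity and throughput were both much lower for every schedule tested, and the trade-off between them was left open.

With ideal local operations, any fidelity can be reached from any $F>1/2$ [2]. The quantity to optimize is then the *yield*, the number of near-perfect pairs obtained per raw pair. Near the threshold, the yield of recurrence follows a power law in $F-1/2$ [3]. A better finishing stage changes only the prefactor of this law.

## 1.2 Research Contribution

This paper proves four results about a link that delivers Werner pairs of fidelity $F=1/2+\delta$. Let $\lambda=(4F-1)/3$.

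1. The yield of every protocol that begins with two greedy recurrence rounds can be multiplied by $1+(1-\lambda^2)/8$, with no change in the output state (Theorem 1). This includes the RSs-Sp protocol of [1].
2. Running greedy recurrence up to any fixed fidelity limits the yield to $O(\delta^{3.826})$, whatever is done afterwards (Theorem 2).
3. An explicit RuleSet has yield $\Omega(\delta^{3.8})$ (Theorem 3).
4. Separable operations attain asymptotically at least half of the relative entropy upper bound, so their optimal exponent is exactly 2 (Theorem 4).

Local operations and memories are ideal throughout, so these are not predictions for the noisy hardware simulated in [1]. The reduction of the exponent in Theorem 3 is small, and the optimal exponent for local operations and classical communication (LOCC) remains open. No simulation is used. All computed decimals come from the closed formulas given below.

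## 1.3 Paper structure

Chapter 2 fixes the notation and Chapter 3 reviews earlier work. Chapter 4 describes the Rule and the RuleSet. Chapter 5 states and proves the theorems, and Chapter 6 concludes.

# Chapter 2. Theory of Entanglement Purification

## 2.1 Bell-diagonal states

A Bell-diagonal pair is $|\Phi^+\rangle$ with a random Pauli error on one side. For a Pauli operator $P$, let $\chi_P=1$ if the error commutes with $P$, and $\chi_P=-1$ otherwise. The check $P$ *passes* when $\chi_P=1$.

The state is described by its three *biases* $x=\mathbb E\chi_X$, $y=\mathbb E\chi_Y$ and $z=\mathbb E\chi_Z$. They satisfy

$$x+y+z=4F-1=1+4\delta .$$

For a triple $s$ with sum 1, let $\tau(s,\delta)$ be the state with biases $(1+4\delta)s$. The triple $s$ is called its *shape*. The Werner state $W_F$ has shape $(\frac13,\frac13,\frac13)$.

Two conversions consume no pairs.

- Depolarizing one side lowers $\delta$ and preserves the shape.
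- Bilateral Clifford gates permute the biases. A random permutation therefore converts $\tau(s,\delta)$ into $\tau(t,\delta)$ whenever $s$ majorizes $t$. For triples, this means $\min s\le\min t$ and $\max s\ge\max t$.

## 2.2 The recurrence round

A recurrence round along $X$ checks $S=X_1X_2$ on two identical pairs, and keeps one pair if the check passes. This happens with probability

$$p(x)=\frac{1+x^2}{2}. \tag{2.1}$$

The Pauli operators of the kept pair correspond to $L=X_1$, $Z_1Z_2$ and $Y_1Z_2$. Their conditional biases are $(\mathbb E\chi_L+\mathbb E\chi_{LS})/(1+x^2)$, that is,

$$\frac{(\,2x,\; y^2+z^2,\; 2yz\,)}{1+x^2}. \tag{2.2}$$

Summing the entries gives the new distance from the threshold:

$$\delta'=\delta\left(g(x)+\frac{4\delta}{1+x^2}\right),\qquad g(x)=\frac{2(1-x)}{1+x^2}. \tag{2.3}$$

Rounds along $Y$ and $Z$ follow by symmetry. For nonnegative biases, (2.3) is largest along the axis of smallest bias. *Greedy recurrence* makes this choice in every round.

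## 2.3 Yield

Let $D(\rho)$ be the largest asymptotic yield under LOCC with vanishing error. Recurrence followed by hashing gives $D(\rho)>0$ whenever $F>1/2$ [2, 3].

Suppose a Rule turns copies of $\rho$ into heralded outputs $\rho_j$, at mean rates $r_j$ per input pair. Running it on independent blocks and sorting the outputs gives, by the law of large numbers,

$$D(\rho)\ge\sum_j r_jD(\rho_j). \tag{2.4}$$

## 2.4 Separable operations

A completely positive map is *separable* if it has Kraus operators of the form $A_k\otimes B_k$. Equivalently, its Choi operator is separable between the two nodes [14]. Every LOCC protocol is a separable channel.

Let $D_{\rm SEP}$ be the optimal yield of separable channels. The relative entropy bound [11] states that

$$D(W_F)\le D_{\rm SEP}(W_F)\le 1-h_2(F)=\frac{2\delta^2}{\ln2}+O(\delta^4), \tag{2.5}$$

where $h_2$ is the binary entropy.

Let $\Phi_n$ be the projector onto the standard maximally entangled state of Schmidt rank $n$. An isotropic state is separable when its fidelity is at most $1/n$ [13]. In particular,

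$$I+n\Phi_n\ \text{ is separable.} \tag{2.6}$$

# Chapter 3. Related Work

## 3.1 Quantum link bootstrapping

In [1], each purification round is a Rule consisting of a Condition and an Action. The RSs-Sp protocol alternates bit-flip and phase-flip purification. On ideal Werner inputs, its first two rounds agree with greedy recurrence up to local Clifford gates.

## 3.2 Two-way purification protocols

Recurrence is due to Bennett et al. [2]. Macchiavello (see [3]) and Deutsch et al. [4] improved it by replacing the twirl between rounds with a rotation. The power-law behavior of the yield was observed numerically in [3].

Better finishing stages were found by Vollbrecht and Verstraete [5], Hostens et al. [6], Abdelhadi et al. [8], and Barber and Pirandola [9]. In the comparison made in [9], the best low-fidelity yields are obtained by placing greedy recurrence before these stages.

The Rule below is a sequence of bilateral Pauli measurements, and so belongs to the framework of [6, 9]. Block parity checks appear in Maneva and Smolin [15]. Bisecting a block after a failed check is taken from [6] and from Leung and Shor [7]. This paper uses a passed block check as the second recurrence check, and proves that repeating this step changes the power law.

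## 3.3 Operations beyond LOCC

Lami [12] gives achievable rates for PPT operations, a class strictly larger than separable operations. His binary-test bound gives the rate of Theorem 4 for that class. Barber and Pirandola [10] obtain further PPT bounds.

The proof of Theorem 4 borrows their idea of a threshold test bounded by a product score. The additional step is a decomposition that makes the resulting channel separable.

# Chapter 4. Protocol Design

The design assumes the following.

- Raw pairs are independent copies of $W_F$, with $F$ known from tomography. Any two-qubit state of fidelity $F$ can be twirled into this form.
- Gates, measurements and memories are ideal, and memory size is unrestricted.
- Classical messages are delivered reliably and in order.
- An Action may choose the Rule that receives its output. The choice depends only on exchanged results, so both nodes make the same choice.

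## 4.1 Outer-check-first (OCF) Rule

### Condition

Four free pairs in the same state are available. Their biases are $b\le c\le d$. The nodes orient them so that $Z$ has bias $b$, $X$ has bias $c$, and $Y$ has bias $d$.

### Action

In Algorithm 1, `Agree(i, P)` measures the local half of pair $i$ in basis $P$ and exchanges the result with the partner. It returns true if the two results coincide. Pairs that are not returned are discarded.

```
Algorithm 1: OCFAction (executed by both nodes)

CNOT(1 -> 2);  CNOT(3 -> 4);  CNOT(2 -> 4)
if not Agree(4, Z):
    if Agree(2, Z): return pair 1 as SHORT
    else:           return pair 3 as SHORT
else if not Agree(1, X):
    if Agree(2, Z): return pair 3 as SHORT
else:
    if Agree(3, X): return pair 2 as LONG
```

**Lemma 1.** Let $w=(b^2+d^2)/(1+c^2)$.

(a) A SHORT output is the output state of one recurrence round along the axis of bias $b$. It occurs with probability

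$$P_S=2p(b)\bigl(1-p(b)\bigr)+p(b)\,\frac{1+b^2-c^2-d^2}{4}. \tag{4.1}$$

(b) A LONG output is the output state of a round along the axis of bias $c$, followed by a round along the resulting axis of bias $w$. It occurs with probability

$$P_L=p(c)^2\,p(w). \tag{4.2}$$

*Proof.* Propagating the measurements backwards through the CNOT gates gives the following checks on the input error.

| Measurement | Check |
|---|---|
| pair 4 in $Z$ | $Z_1Z_2Z_3Z_4$ |
| pair 2 in $Z$ | $Z_1Z_2$ |
| pair 1 in $X$ | $X_1X_2$ |
| pair 3 in $X$ | $X_3X_4$ |

Let $A$, $B$ and $C$ be the events that $Z_1Z_2$, $Z_3Z_4$ and $X_1X_2$ pass. Pair 1 is returned on $A\wedge\neg B$. Pair 3 is returned on $B\wedge\neg A$ and on $B\wedge A\wedge\neg C$.

The errors on pairs 1 and 2 are independent of those on pairs 3 and 4. The last CNOT touches neither pair 1 nor pair 3. The returned pair is therefore conditioned only on its own $ZZ$ check having passed, which gives the state in (a).

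Since $\chi_{Z_1Z_2}\chi_{X_1X_2}=\chi_{Y_1Y_2}$,

$$\Pr(A\wedge\neg C)=\tfrac14\,\mathbb E\bigl[(1+\chi_{Z_1Z_2})(1-\chi_{X_1X_2})\bigr]=\frac{1+b^2-c^2-d^2}{4}.$$

Adding the probabilities of the three disjoint events gives (4.1).

Pair 2 is returned exactly when $X_1X_2$, $X_3X_4$ and $Z_1Z_2Z_3Z_4$ all pass. The corresponding measurements act on different pairs, so their order does not affect the probability or output of this branch. Performed with the $X$ measurements first, they are two rounds along $X$ followed by a round along $Z$. By (2.2), the intermediate $Z$ bias is $w$. ∎

## 4.2 RuleSet for a nearly separable link

The RuleSet has eight Rules, listed in Table 1. Rule $i$ accepts pairs in a state $\tau(s_i,\delta)$. Rules 1 and 5 are OCF Rules, and the others are greedy recurrence rounds. Every pair carries the classical label $(i,\delta)$, and only pairs with equal labels are combined.

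Each row gives the output shape in the limit $\delta\to0$, rounded to five decimals. It also gives numbers $r$ and $\gamma$, which are strict lower bounds, obtained by rounding down, on the limiting output rate and the limiting ratio $\delta'/\delta$. These two limits are:

- $p(b)/2$ and $g(b)$ for a greedy round;
- $P_S/4$ and $g(b)$ for a SHORT output;
- $P_L/4$ and $g(c)g(w)$ for a LONG output.

**Table 1.** The RuleSet. The last column satisfies $\omega\le r\gamma^{3.8}$.

| $i$ | Input shape $s_i$ | Output | Output shape | Next $j$ | $r$ | $\gamma$ | $\omega$ |
|---|---|---|---|---|---|---|---|
| 1 | .2808, .3047, .4145 | SHORT | .23414, .24531, .52055 | 2 | .15167 | 1.3332 | 0.4523 |
| 1 | same | LONG | .22568, .33851, .43580 | 4 | .03928 | 1.8631 | 0.4178 |
| 2 | .2342, .2453, .5205 | greedy | .24208, .31388, .44404 | 3 | .26371 | 1.4519 | 1.0876 |
| 3 | .2421, .3139, .4440 | greedy | .26331, .27930, .45739 | 5 | .26465 | 1.4318 | 1.0351 |
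| 4 | .2257, .3386, .4357 | greedy | .28075, .28973, .42952 | 1 | .26273 | 1.4735 | 1.1461 |
| 5 | .2634, .2793, .4573 | SHORT | .23887, .26850, .49262 | 6 | .15053 | 1.3776 | 0.5084 |
| 5 | same | LONG | .21711, .29852, .48437 | 8 | .03873 | 1.8592 | 0.4087 |
| 6 | .2389, .2685, .4926 | greedy | .25024, .29775, .45200 | 7 | .26426 | 1.4400 | 1.0563 |
| 7 | .2503, .2978, .4519 | greedy | .25328, .27563, .47109 | 5 | .26566 | 1.4109 | 0.9826 |
| 8 | .2172, .2985, .4843 | greedy | .27610, .30907, .41483 | 1 | .26179 | 1.4950 | 1.2066 |

In every row, the output shape has a strictly smaller minimum and a strictly larger maximum than $s_j$. Output shapes, rates and the ratios $\delta'/\delta$ are continuous in $\delta$.

Hence there is a constant $\delta_0\in(0,1/12]$ such that, for all $\delta\le\delta_0$, each output appears at rate at least $r$ and can be converted to $\tau(s_j,\gamma\delta)$ as in Section 2.1. The nodes perform this conversion and pass the pair to Rule $j$. Pairs whose label exceeds $\delta_0$ are finished by ordinary recurrence and hashing.

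Raw pairs enter through one recurrence round. Its limiting output shape $(\frac15,\frac15,\frac35)$ majorizes $s_1$ with strict inequalities, its limiting rate is $5/18$, and it increases $\delta$. For small $\delta$, it therefore supplies $\tau(s_1,\delta)$ at rate at least $1/4$.

# Chapter 5. Evaluation

## 5.1 Throughput of the first two rounds

**Theorem 1.** Let $1/2<F<1$. Apply the OCF Rule to copies of $W_F$, and apply one greedy round to the SHORT outputs. Up to local Clifford gates, all resulting pairs are in the state produced by two greedy rounds. Their rate is that of two greedy rounds multiplied by

$$1+\frac{1-\lambda^2}{8}.$$

*Proof.* Here $b=c=d=\lambda$. One round gives the biases $(2\lambda,2\lambda^2,2\lambda^2)/(1+\lambda^2)$, whose minimum is $w$. By Lemma 1, SHORT and LONG outputs are the first-round and second-round states of greedy recurrence.

Write $p=p(\lambda)$ and $p'=p(w)$. Two greedy rounds have rate $pp'/4$. The new rate is

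$$\frac14\Bigl(P_L+\frac{p'}2P_S\Bigr)=\frac{p'}4\Bigl(p^2+p(1-p)+p\,\frac{1-\lambda^2}{8}\Bigr)=\frac{pp'}4\Bigl(1+\frac{1-\lambda^2}8\Bigr).\qquad∎$$

The gain is about 8.5% at $F=0.675$ and tends to 11.1% at the threshold. It carries over to any subsequent processing, including the finishing stages of [5, 6, 8, 9]. The price is latency: reaching the second-round state takes up to four message exchanges instead of two.

## 5.2 The power law of greedy recurrence

Let $b_*=0.249038\ldots$ be the root in $(0,1)$ of $1+b^2=\sqrt2\,(1-b)$, and put

$$\alpha_*=2\log_2\frac{4}{1+b_*^2}=3.826\ldots$$

**Theorem 2.** Fix $F_0>1/2$. A protocol that applies greedy recurrence to $W_{1/2+\delta}$ until the fidelity is at least $F_0$ has yield $O(\delta^{\alpha_*})$, whatever it does afterwards. Greedy recurrence followed by a finishing stage attains this order.

*Proof.* Let $b_n$ be the smallest bias after $n$ rounds, and let $1/2+\delta_n$ be the fidelity. Define

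$$a(s)=\frac{2s}{1+s^2},\qquad G(s,t)=\frac{2a(s)\,(1-a(s)-t)}{1+t^2}.$$

The third entry of (2.2) never exceeds the second. In all states considered below, it is also smaller than the first. The biases after $n+1$ rounds are thus $b_{n+1}$, $a(b_n)$ and $1+4\delta_{n+1}-a(b_n)-b_{n+1}$. Consequently,

$$b_{n+2}=G(b_n,b_{n+1})+\frac{8a(b_n)\,\delta_{n+1}}{1+b_{n+1}^2}. \tag{5.1}$$

For $b>0$, the equation $G(b,b)=b$ reduces to $2(1-b)^2=(1+b^2)^2$. Thus $b_*$ is a fixed point, and $g(b_*)=\sqrt2$.

*Approach to the fixed point.* At $\delta=0$, the orbit begins $b_0,\dots,b_3=\frac13,\frac15,\frac3{13},\frac{25}{89}$ and continues as follows.

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| $b_n$ | .22818 | .24857 | .25954 | .23885 | .25289 | .25077 | .24496 | .25211 |

Put $u_n=b_n-b_*$, and measure $(u_{n+1},u_n)$ with the norm

$$\nu_n=\sqrt{u_{n+1}^2+u_{n+1}u_n+0.6\,u_n^2}.$$

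Completing squares gives $|u_n|\le1.70\,\nu_n$ and $|u_{n+1}|\le1.31\,\nu_n$. The table gives $\nu_{10}^2<7\times10^{-6}$. By continuity, this also holds for all sufficiently small $\delta$.

*Contraction.* If $\nu_n^2\le8\times10^{-6}$, then $b_n,b_{n+1}\in[.244,.254]$. On this square,

$$a\in[.4605,.4773],\qquad a'\in[1.65,1.68],\qquad G\in[.232,.267].$$

It follows that

$$-\partial_tG=\frac{2a+2tG}{1+t^2}\in[.97,1.03],\qquad -\partial_sG=\frac{2(2a+t-1)\,a'}{1+t^2}\in[.51,.69].$$

By (5.1) and the mean value theorem,

$$u_{n+2}=-u_{n+1}-0.6\,u_n+e_n,\qquad |e_n|\le.03\,|u_{n+1}|+.09\,|u_n|+4\delta_{n+1}.$$

The linear part multiplies $\nu_n^2$ by exactly $0.6$. The triangle inequality gives

$$\nu_{n+1}\le\bigl(\sqrt{0.6}+.03\cdot1.31+.09\cdot1.70\bigr)\nu_n+4\delta_{n+1}\le.97\,\nu_n+4\delta_{n+1}. \tag{5.2}$$

Set $\bar\delta=\min(10^{-5},F_0-1/2)$. Inequality (5.2) preserves the bound $\nu_n^2\le8\times10^{-6}$ as long as $\delta_{n+1}\le\bar\delta$.

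*Counting pairs.* Let $m$ be the first round with $\delta_m\ge\bar\delta$. Up to this round, $\delta_n$ grows geometrically, so $\sum_{n<m}\delta_n=O(1)$. Inequality (5.2) then gives $\sum_{n<m}|u_n|=O(1)$, uniformly in $\delta$.

By (2.3), $\delta_m=\Theta(2^{m/2}\delta)$, so $m=2\log_2(1/\delta)+O(1)$. The fraction of pairs remaining is

$$\prod_{n<m}\frac{1+b_n^2}{4}=\Theta\!\left(\Bigl(\frac{1+b_*^2}{4}\Bigr)^{m}\right)=\Theta(\delta^{\alpha_*}).$$

Each remaining pair yields at most one Bell pair, which proves the upper bound. Each can also be converted to $W_{1/2+\bar\delta}$, whose yield is a positive constant. This proves attainability. ∎

## 5.3 The power law of the new RuleSet

**Theorem 3.** There is a constant $\kappa>0$ such that

$$D(W_{1/2+\delta})\ge\kappa\,\delta^{3.8}\qquad(0<\delta\le1/2).$$

For small $\delta$, this yield is achieved by the RuleSet of Section 4.2.

*Proof.* Write $D_i(\delta)=D(\tau(s_i,\delta))$. By (2.4) and Section 4.2,

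$$D_i(\delta)\ge\sum_{\text{rows of Rule }i}r\,D_j(\gamma\delta)\qquad(\delta\le\delta_0). \tag{5.3}$$

Define positive weights by $\varphi_1=1$, $\varphi_5=1.033$ and

$$\varphi_3=1.0351\,\varphi_5,\qquad \varphi_2=1.0876\,\varphi_3,\qquad \varphi_4=1.1461\,\varphi_1,$$

$$\varphi_7=0.9826\,\varphi_5,\qquad \varphi_6=1.0563\,\varphi_7,\qquad \varphi_8=1.2066\,\varphi_1.$$

These weights satisfy

$$\sum_{\text{rows of Rule }i}\omega\,\varphi_j\ge\varphi_i \tag{5.4}$$

for every $i$. For the six greedy Rules, equality holds by definition. For the two OCF Rules,

$$0.4523\,\varphi_2+0.4178\,\varphi_4>1.004>\varphi_1,$$

$$0.5084\,\varphi_6+0.4087\,\varphi_8>1.038>\varphi_5.$$

Each $D_i$ is positive and nondecreasing. Hence there is $\kappa_0>0$ such that

$$D_i(\delta)\ge\kappa_0\,\varphi_i\,\delta^{3.8} \tag{5.5}$$

for all $i$ and all $\delta\in[\delta_0,2\delta_0]$.

Suppose (5.5) holds on $[1.3^{-k}\delta_0,\,2\delta_0]$, and take $\delta\in[1.3^{-k-1}\delta_0,\,\delta_0]$. Every $\gamma$ in Table 1 lies between 1.3 and 2, so $\gamma\delta$ lies in the former interval. By (5.3) and (5.4),

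$$D_i(\delta)\ge\kappa_0\,\delta^{3.8}\sum r\gamma^{3.8}\varphi_j\ge\kappa_0\,\varphi_i\,\delta^{3.8}.$$

By induction, (5.5) holds on $(0,2\delta_0]$. The entry round gives $D(W_{1/2+\delta})\ge D_1(\delta)/4$ for small $\delta$. Monotonicity covers the remaining values of $\delta$, after decreasing the constant. ∎

The RuleSet therefore exceeds every protocol covered by Theorem 2 by a factor $\Omega(\delta^{-0.026})$. The state $W_F$ is obtained by sending half of a Bell pair through a depolarizing channel, so Theorem 3 is also a lower bound on the two-way quantum capacity of that channel.

## 5.4 The optimal power law under separable operations

Theorem 3 leaves a gap to the upper bound (2.5). The next theorem closes this gap, up to a constant factor, for separable operations.

**Theorem 4.** Let $1/2<F<1$ and $f=(1+2F)/3$. Then

$$D_{\rm SEP}(W_F)\ge f\log_2\frac{3f}{2}+(1-f)\log_2\bigl(3(1-f)\bigr). \tag{5.6}$$

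Consequently, as $\delta\to0$,

$$(1-o(1))\frac{\delta^2}{\ln2}\le D_{\rm SEP}(W_{1/2+\delta})\le(2+o(1))\frac{\delta^2}{\ln2}.$$

*Proof.* Write $\Phi=\Phi_2$, and put

$$\Pi_1=\frac{I+2\Phi}{3},\qquad\Pi_0=I-\Pi_1.$$

These operators describe measuring both qubits in the same random Pauli basis and asking whether the outcomes are consistent with $|\Phi^+\rangle$. Both are therefore separable, and $\operatorname{Tr}(\Pi_1W_F)=f$.

For $v\in\{0,1\}^N$, let $\Pi_v=\bigotimes_i\Pi_{v_i}$. Write $A\preceq B$ when $B-A$ is a nonnegative combination of the $\Pi_v$. Every such combination is separable, and $\sum_v\Pi_v=I$.

*The test.* Fix a small $\epsilon>0$, set $J=N(f-\epsilon)$, and let

$$T=\sum_{|v|\ge J}\Pi_v .$$

Then $T\preceq I$. By the law of large numbers, $\operatorname{Tr}(TW_F^{\otimes N})\to1$.

Let $\mu=(3f-2)/f\in(0,1)$. In every term of $T$, substitute

$$\Pi_1=\Bigl[(1-\mu)\Pi_1+\frac\mu3 I\Bigr]+\frac\mu3\,(2\Phi),$$

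and collect terms by the set $S$ of positions carrying $2\Phi$. This gives

$$T=\sum_{S\subseteq\{1,\dots,N\}}(2\Phi)^{\otimes S}\otimes H_S,$$

where each $H_S$ is a separable positive operator on the pairs outside $S$.

*The noise operator.* Define $M=\sum_S I_S\otimes H_S$. It is obtained from $T$ by replacing each factor $\Pi_1$ with

$$\widetilde\Pi_1=(1-\mu)\Pi_1+\frac{2\mu}3I .$$

Put $\widetilde\Pi_0=\Pi_0$. Since $(1-\mu)^{J-|v|}\ge1$ whenever $|v|\ge J$,

$$M\preceq\sum_v(1-\mu)^{J-|v|}\bigotimes_i\widetilde\Pi_{v_i}=(1-\mu)^J\Bigl(\frac{\widetilde\Pi_1}{1-\mu}+\Pi_0\Bigr)^{\otimes N}=\beta I, \tag{5.7}$$

where $\beta=(1-\mu)^{J-N}(1-\mu/3)^N$. Therefore

$$-\frac1N\log_2\beta=(1-f+\epsilon)\log_2(1-\mu)-\log_2(1-\mu/3). \tag{5.8}$$

Here $1-\mu=2(1-f)/f$ and $1-\mu/3=2/(3f)$. As $\epsilon\to0$, expression (5.8) tends to the right side of (5.6). That quantity is the binary relative entropy of $f$ with respect to $2/3$, and is positive. Choose the output Schmidt rank $K=\lfloor1/(N\beta)\rfloor$.

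*Separability.* For a set $S$, let $n=2^{|S|}$. On the pairs in $S$, define

$$\Lambda_S(\rho)=\operatorname{Tr}\bigl[(2\Phi)^{\otimes S}\rho\bigr]\,\Phi_K+\operatorname{Tr}[\rho]\,\frac IK .$$

Its Choi operator is

$$n\,\Phi_n\otimes\Phi_K+\frac IK=\frac{I+nK\,\Phi_{nK}}{K},$$

which is separable by (2.6). Tensor $\Lambda_S$ with the separable functional $\operatorname{Tr}(H_S\,\cdot\,)$ on the other pairs, and sum over $S$. The resulting map is separable and equals

$$\Lambda(\rho)=\operatorname{Tr}(T\rho)\,\Phi_K+\operatorname{Tr}(M\rho)\,\frac IK .$$

*Normalization.* The output space has dimension $K^2$, so $\operatorname{Tr}\Lambda(\rho)=\operatorname{Tr}[(T+KM)\rho]$. By (5.7), $T+KM\preceq(1+1/N)I$. Hence

$$R=I-\frac N{N+1}(T+KM)\succeq0,$$

and $R$ is separable. The map

$$\rho\longmapsto\frac N{N+1}\,\Lambda(\rho)+\operatorname{Tr}(R\rho)\,\frac I{K^2}$$

is thus a trace-preserving separable channel. On $W_F^{\otimes N}$, its output has fidelity at least $\frac N{N+1}\operatorname{Tr}(TW_F^{\otimes N})\to1$ with $\Phi_K$. Its rate $(\log_2K)/N$ tends to (5.8). Letting $\epsilon\to0$ proves (5.6).

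Finally, $f=\frac23+\frac23\delta$, so the right side of (5.6) is $\delta^2/\ln2+O(\delta^3)$. The upper bound is (2.5). ∎

At $F=3/4$, the rate (5.6) is $0.1016\ldots$, compared with about $0.0880$ for the LOCC protocol of [9], as reported in [10]. No LOCC implementation of this channel is claimed. Theorem 4 does show that any upper bound of order $o(\delta^2)$ on the LOCC yield must use a property that separable channels lack.

# Chapter 6. Conclusion

Two recurrence rounds contain three measurements, and their order matters. Taking the outer check first lets the nodes recover a purified pair in branches that would otherwise be lost. On a Werner link, this raises throughput by up to $10/9$ without changing the output state. Repeated within a RuleSet, it lowers the threshold exponent from $3.826\ldots$ to at most $3.8$. Under separable operations, the optimal exponent is exactly 2.

**Future work**

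The optimal LOCC exponent lies between 2 and 3.8, and this paper does not determine it. Table 1 was kept small enough to check by hand and is not claimed to be optimal. It also remains to find out when the throughput gain outweighs the additional message exchanges on hardware with finite memory lifetime and noisy measurements.
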